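# Uniqueness of the Electroweak Sphaleron

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the static, spherically symmetric, finite energy solutions of $SU(2)$ Yang–Mills–Higgs theory with one Higgs doublet. For every positive Higgs mass, we prove that the sphaleron is the only such solution whose Higgs field vanishes at the origin. In particular, the boundary value problem of Dashen, Hasslacher and Neveu has exactly one solution, with no assumption of sign, monotonicity or minimality.

When the Higgs mass is small enough, we remove the condition at the origin: every spherically symmetric solution is the vacuum or the sphaleron. This rests on a pointwise inequality obtained by lifting the gauge field to a hemisphere.

## 1. Introduction

### 1.1. Presentation of the sphaleron

The vacua of the electroweak theory are separated by an energy barrier. The sphaleron is an unstable static solution which is expected to sit at the top of this barrier [11, 14]. Its energy governs the rate of baryon number violation at high temperature [13].

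When the weak mixing angle is set to zero, the sphaleron is described by two radial profiles solving a system of ordinary differential equations. This system was derived and solved numerically by Dashen, Hasslacher and Neveu [9], and later by Boguta [4]. Burzlaff [5] proved that a solution exists.

The general spherically symmetric equations were explored numerically by Kunz and Brihaye [12] and by Yaffe [16]. Let $m_H$ and $m_W$ be the masses of the Higgs and gauge bosons. For $m_H$ below about $12\,m_W$, the sphaleron is the only nontrivial solution they found. Above this value new solutions appear, the *bisphalerons*, whose Higgs field does not vanish at the origin.

These computations raise two questions. Is the sphaleron profile unique? Is the sphaleron the only nontrivial spherically symmetric solution when the Higgs boson is light? We know of no proof of either statement. This article answers both questions affirmatively.

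### 1.2. The spherically symmetric model

In the general spherically symmetric ansatz [1, 15], the gauge field is described by a complex function $\chi(r)$ and a radial component, and the Higgs field by a complex function $\phi(r)$. The radial component can be gauged away. In units where $m_W=1$, the energy is then proportional to
$$
E=\int_0^\infty\Big(|\chi'|^2+\frac{(1-|\chi|^2)^2}{2r^2}+2r^2|\phi'|^2+|\phi-\chi\bar\phi|^2+b\,r^2(1-|\phi|^2)^2\Big)dr,
\qquad b=\frac{m_H^2}{2m_W^2}>0 .
$$
We write $z_1\cdot z_2=\operatorname{Re}(\bar z_1z_2)$ and
$$
f=|\chi|,\quad \rho=|\phi|,\quad q=1-f^2,\quad P=\rho^2-\frac q{r^2},\quad M\phi=\frac{1+f^2}2\,\phi-\chi\bar\phi .
$$
The real-linear map $M$ is symmetric, with eigenvalues $(1\pm f)^2/2$. The field equations are
$$
\chi''=P\chi-\phi^2, \tag{1}
$$
$$
(r^2\phi')'=M\phi-b\,r^2(1-\rho^2)\phi, \tag{2}
$$
$$
j:=\operatorname{Im}(\bar\chi\chi')=-r^2\operatorname{Im}(\bar\phi\phi'). \tag{3}
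$$
Equation (3) comes from varying the radial component of the gauge field.

A *solution* is a pair $\chi,\phi\in C^\infty([0,\infty);\mathbb C)$ which satisfies (1)–(3) and has $E<\infty$. This is the regularity of fields that are smooth on $\mathbb R^3$. Complex conjugation preserves solutions, and so do the gauge transformations $(\chi,\phi)\mapsto(e^{2i\alpha}\chi,e^{i\alpha}\phi)$, $\alpha\in\mathbb R$. Two solutions related by a gauge transformation are called *equivalent*. A *vacuum* is a solution equivalent to $(1,1)$.

For real pairs $(\chi,\phi)=(w,h)$, the equations become those of [9, 11]:
$$
w''=\frac{w^3-w}{r^2}-h^2(1-w),\qquad (r^2h')'=\frac{(1-w)^2}2h-b\,r^2(h-h^3). \tag{4}
$$
A *sphaleron profile* is a real solution with
$$
w(0)=-1,\qquad h(0)=0,\qquad w(\infty)=h(\infty)=1 .
$$
The only result we take from the literature is that a sphaleron profile exists for every $b>0$ [5].

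### 1.3. Classification of the solutions

**Theorem 1.**

1. *For every $b>0$ there is exactly one sphaleron profile $(w_b,h_b)$. Both functions are strictly increasing in $r$ and nondecreasing in $b$.*
2. *For every $b>0$, a solution with $\phi(0)=0$ is equivalent to $(w_b,h_b)$, and a solution with $\phi'(0)=0$ is a vacuum. Every real solution is of one of these two types.*
3. *There exists $b_0>0$ such that, for $0<b\le b_0$, every solution is a vacuum or is equivalent to $(w_b,h_b)$.*

The first two statements cover the physical value $b\approx1.21$. According to [12, 16], some restriction on $b$ is necessary in the third. Our $b_0$ comes from a compactness argument and is not explicit. We do not prove the third statement at the physical value, nor up to the numerical threshold $b\approx72$.

For real solutions, we first exclude zeros of $h$ in $(0,\infty)$. System (4) is then cooperative, and we compare one profile with the dilates of another. This is a version of the sliding method of Berestycki and Nirenberg [3]. Uniqueness of related radial profiles was proved in [2, 10].

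Complex solutions obey no comparison principle of this kind, and they are the main difficulty. We show that $\sqrt{1-|\chi|^2}$ is a positive supersolution of $-\partial_r^2+P$ in a large ball, by means of a pointwise inequality between kinetic and potential terms. The same device is used for scalar domain walls in [6, 7], where the inequality $\theta'^2\ge\cos^2\theta$ makes $\cos\theta$ a supersolution of the linearized operator. Here it propagates sign conditions from the origin, and these are incompatible with decay at infinity.

Section 2 contains the properties shared by all solutions. Section 3 proves the first two statements of Theorem 1, and Section 4 proves the third.

## 2. First properties of solutions

### 2.1. Bounds and limits

**Lemma 2.** *Let $(\chi,\phi)$ be a solution. As $r\to\infty$, we have $\phi\to\phi_\infty$ with $|\phi_\infty|=1$, $\chi\to\phi_\infty^2$, and $\chi',\phi'\to0$. Moreover $q=O(r^2)$ at the origin, and $\rho\le1$, $f\le1$ everywhere. In particular $0\le M\le2$.*

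*Proof.* Since $r\phi'\in L^2$, the function $\phi'$ is integrable at infinity. So $\phi$ has a limit, and its modulus is $1$ because $E<\infty$. The integral of $|\chi'|^2+|\phi-\chi\bar\phi|^2$ over $[r,r+1]$ tends to $0$, which gives $\chi\to\phi_\infty^2$. By the equations, $\chi''=o(1)$ and $(r^2\phi')'=o(r^2)$. Interpolation on unit intervals gives $\chi',\phi'\to0$.

Finite energy forces $f(0)=1$, and (1) then gives $q=O(r^2)$.

By (2), $(r^2(\rho^2)')'>0$ wherever $\rho>1$. If $\rho$ exceeded $1$, there would be a point with $\rho>1$ and $\rho'<0$. To the left of this point $r^2(\rho^2)'$ would stay below a negative constant, which is impossible at $r=0$.

Finally, wherever $f>1$,
$$
\tfrac12(f^2)''=|\chi'|^2+Pf^2-\chi\cdot\phi^2\ge\frac{(f^2-1)f^2}{r^2}+\rho^2f(f-1)>0 .
$$
So $f$ has no maximum larger than $1$. ∎

### 2.2. An energy inequality for the Higgs field

The natural variable for the Higgs field is $s=\sqrt b\,r$. With a subscript denoting differentiation in $s$, equation (2) reads
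$$
(s^2\phi_s)_s=M\phi-s^2(1-\rho^2)\phi . \tag{5}
$$
Set $\mathcal E=|\phi_s|^2-\frac12(1-\rho^2)^2$. Then $\mathcal E(\infty)=0$ and
$$
\mathcal E_s=-\frac4s|\phi_s|^2+\frac2{s^2}\,\phi_s\cdot M\phi . \tag{6}
$$

**Lemma 3.** *Every solution satisfies, for all $s>0$,*
$$
\mathcal E(s)\ge2\int_s^\infty\frac{|\phi_s(t)|^2}t\,dt-\frac1{s^2}. \tag{7}
$$

*Proof.* Since $|M\phi|\le2$, the right-hand side of (6) is at most $-2|\phi_s|^2/s+2/s^3$. Integrate from $s$ to infinity. ∎

### 2.3. The gauge field stays inside the disc

We need a form of Hopf's lemma at the singular point.

**Lemma 4.** *Let $u\in C^2([0,\infty))$ be positive on $(0,\infty)$, with $u(0)=u'(0)=0$. If $u''\le(2r^{-2}+C)u$ for some $C\ge0$, then $u''(0)>0$.*

*Proof.* The function $\zeta=r^2e^{Cr^2}$ satisfies $\zeta''\ge(2r^{-2}+C)\zeta$. So $u'\zeta-u\zeta'$ is nonincreasing, and it vanishes at $0$. Hence the positive function $u/\zeta$ is nonincreasing, and its limit at $0$ is positive. ∎

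From now on we write
$$
U=\rho^2-\chi\cdot\phi^2\ge0 .
$$

**Lemma 5.** *If a solution is not a vacuum, then $q>0$ on $(0,\infty)$, $q''(0)>0$, and*
$$
q'\ge-\tfrac32\,q\qquad\text{for } r\ge3. \tag{8}
$$

*Proof.* Equation (1) gives
$$
-q''+2\Big(\rho^2+\frac{f^2}{r^2}\Big)q=2|\chi'|^2+2U\ge0 . \tag{9}
$$
By the strong maximum principle, either $q>0$ on $(0,\infty)$ or $q\equiv0$.

Suppose that $q\equiv0$. Then $\phi\cdot M\phi=U=0$, so $M\phi=0$. Equation (5) gives $\phi_s(0)=0$, hence $\mathcal E(0)\le0=\mathcal E(\infty)$. By (6), $\phi$ is constant. By (9), $\chi$ is constant too, and the solution is a vacuum.

Thus $q>0$, and Lemma 4 gives $q''(0)>0$. For $r\ge3$, (9) implies $q''\le\frac94q$, so $X=q'+\frac32q$ satisfies $X'\le\frac32X$. Since $X\to0$ at infinity, $X$ cannot be negative anywhere on $[3,\infty)$. ∎

### 2.4. The three possible behaviours at the origin

We use the gauge freedom to impose $\chi(0)=-1$, and we write
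$$
\chi=w-iy,\qquad\phi=h+ik .
$$
Equations (1) and (2) become
$$
w''=Pw-h^2+k^2,\qquad y''=Py+2hk, \tag{10}
$$
$$
\begin{aligned}
(r^2h')'&=\tfrac12|1-\chi|^2h+yk-b\,r^2(1-\rho^2)h,\\
(r^2k')'&=\tfrac12|1+\chi|^2k+yh-b\,r^2(1-\rho^2)k .
\end{aligned} \tag{11}
$$
Since $q=O(r^2)$, the function $P$ is bounded and $w'(0)=0$. By (3), $y'(0)=0$. Hence $\chi=-1+O(r^2)$, and (11) gives $h(0)=0$ and $k'(0)=0$. Set
$$
c=h'(0)=\phi'(0),\qquad \kappa=k(0)=-i\phi(0).
$$
Using $\phi\mapsto-\phi$ and complex conjugation, we may assume that $c,\kappa\ge0$.

**Lemma 6.** *If $\kappa=0$, the solution is real. If $c=0$, it is a vacuum. If $c,\kappa>0$, then $h,k,y$ are positive for small $r>0$.*

*Proof.* Assume that $\kappa=0$, and let $m(r)=\sup_{0<t\le r}(|y(t)|/t+|k(t)|)$. Near the origin,
$$
|y''|\le Cr\,m,\qquad |(r^2k')'|\le Cr^2m .
$$
Integrating twice gives $m\le Cr^2m$. So $y=k=0$ near $0$, and then everywhere, because $(y,k)$ solves a linear homogeneous system.

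Assume that $c=0$, and let now $m(r)=\sup_{0<t\le r}(|y(t)|/t^2+|h(t)|/t)$. The function $g=(r^2h')'-2h$ satisfies $|g|\le Cr^2m$ near $0$. Since $h=O(r^2)$, variation of constants gives
$$
h(r)=\frac r3\int_0^r\frac{g(t)}{t^2}\,dt-\frac1{3r^2}\int_0^rt\,g(t)\,dt .
$$
Thus $|h|\le Cr^2m$. Also $|y|\le Cr^3m$ by (10). Hence $m\le Crm$, and $y=h=0$ everywhere.

It follows that $w''=(w^3-w)/r^2+k^2(1+w)$. If the solution is not a vacuum, Lemma 5 gives $w'>0$ for small $r>0$. The function $K=r^2w'^2-\frac12(1-w^2)^2$ vanishes at $0$, and
$$
K'=2rw'^2+2r^2k^2(1+w)w'
$$
is positive as long as $w'>0$. So $w'$ never vanishes, and $rw'\ge\sqrt{K(1)}>0$ for $r\ge1$. This contradicts $w\le1$.

If $c,\kappa>0$, then (10) gives $y=\frac13c\kappa r^3+O(r^4)$, and the last statement follows. ∎

## 3. Uniqueness of the sphaleron profile

### 3.1. The Higgs profile does not change sign

**Lemma 7.** *Let $(w,h)$ be a real solution with $w(0)=-1$. Up to replacing $h$ by $-h$, it is a sphaleron profile, and*
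$$
-1<w<1,\quad 0<h<1\quad\text{on }(0,\infty),\qquad w''(0)>0,\quad h'(0)>0 .
$$

*Proof.* We have $h(0)=0$, so the solution is not a vacuum. By Lemma 6 we may assume that $h'(0)>0$. Lemma 5 gives the statements on $w$.

We work in the variable $s$. Suppose that $h$ has a first positive zero $s_0$. By (5), $(sh)_{ss}\ge-sh$ on $(0,s_0)$, so Wirtinger's inequality gives $s_0\ge\pi>3$.

Let $s_1$ be the last critical point of $h$ in $(0,s_0)$. On $(s_1,s_0)$ we have $h_s\,Mh\le0$, so (6) gives $\mathcal E_s\le-4h_s^2/s$. Moreover $\mathcal E(s_1)\le0$, and $\mathcal E(s_0)\ge-s_0^{-2}$ by (7). Therefore
$$
\int_{s_1}^{s_0}h_s^2\,ds\le\frac1{4s_0}<\frac1{12}.
$$
On the same interval $\mathcal E\ge\mathcal E(s_0)\ge-\frac19$, so $h_s^2\ge\frac7{18}-h^2$. Thus $|h_s|\ge\frac12$ wherever $h\le\frac13$. It follows that $h(s_1)>\frac13$ and
$$
\int_{s_1}^{s_0}h_s^2\,ds\ge\frac12\cdot\frac13=\frac16,
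$$
a contradiction.

Hence $h>0$, and Lemma 2 gives $h(\infty)=w(\infty)=1$. If $h=1$ at some point, this point is a maximum at which $(r^2h')'=\frac12(1-w)^2>0$, which is impossible. ∎

### 3.2. Comparison with dilated profiles

**Proposition 8.** *Let $(w_1,h_1)$ and $(w_2,h_2)$ be sphaleron profiles for parameters $b_1\ge b_2>0$. Then*
$$
w_1(tr)>w_2(r),\qquad h_1(tr)>h_2(r)\qquad\text{for all } t>1,\ r>0 .
$$

*Proof.* For $t\ge1$, let $W(r)=w_1(tr)$ and $H(r)=h_1(tr)$. Write $(w,h)=(w_2,h_2)$, $u=W-w$ and $v=H-h$. Subtracting the equations gives
$$
-u''+\Big(\frac{W^2+Ww+w^2-1}{r^2}+H^2\Big)u=(H+h)(1-w)\,v+(t^2-1)H^2(1-W), \tag{12}
$$
$$
-(r^2v')'+\Big(\frac{(1-W)^2}2+b_2r^2(H^2+Hh+h^2-1)\Big)v=\frac h2(2-W-w)\,u+(t^2b_1-b_2)r^2(H-H^3). \tag{13}
$$
By Lemma 7, the coefficients of $v$ in (12) and of $u$ in (13) are positive. The last term of each equation is positive when $t>1$.

*Step 1: a maximum principle at infinity.* Fix $L$ such that $b_2L^2\ge1$ and $w_i,h_i>\frac9{10}$ on $[L,\infty)$. On this interval, the brackets on the left of (12) and (13) exceed $\frac45$, while the coupling coefficients on the right are at most $\frac15$. So $\min(u,v)$ cannot attain a negative minimum in $(L,\infty)$. Since $u,v\to0$ at infinity, the inequalities $u(L),v(L)\ge0$ imply $u,v\ge0$ on $[L,\infty)$.

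*Step 2: large dilations.* The functions $u/r^2$ and $v/r$ extend continuously to $(r,t)\in[0,L]\times[1,\infty)$. Call $t$ *admissible* if both are positive on $[0,L]$. This is an open condition.

All large $t$ are admissible. Indeed, choose $X$ such that $w_1>\max_{[0,L]}w_2$ and $h_1>\max_{[0,L]}h_2$ on $[X,\infty)$. This settles the range $tr\ge X$. For $tr\le X$, Lemma 7 gives $1+W\ge\delta t^2r^2$ and $H\ge\delta tr$ for some $\delta>0$, whereas $1+w\le Cr^2$ and $h\le Cr$.

*Step 3: continuation.* Let $t>1$ be a limit of admissible values. By Step 1, $u,v\ge0$ on $[0,\infty)$. The right-hand sides of (12) and (13) are then positive, so neither $u$ nor $v$ vanishes in $(0,\infty)$. The same equations give
$$
u''\le(2r^{-2}+1)u,\qquad (rv)''\le(2r^{-2}+2b_2)\,rv .
$$
By Lemma 4, $u/r^2$ and $v/r$ are positive at $r=0$ as well. So $t$ is admissible.

The admissible set is therefore nonempty, open and closed in $(1,\infty)$, and Step 3 gives the strict inequalities for all $t>1$. ∎

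*Proof of statements 1 and 2 of Theorem 1.* Let $t\to1$ in Proposition 8. This gives monotonicity in $b$. When $b_1=b_2$, exchanging the two profiles gives uniqueness. Applying the proposition to a single profile gives strict monotonicity in $r$.

The statements on $\phi(0)=0$ and $\phi'(0)=0$ follow from Lemmas 6 and 7. Finally, a real solution has $\chi(0)=\pm1$. If $\chi(0)=-1$, then $\phi(0)=0$. If $\chi(0)=1$, then $\phi$ is purely imaginary in the gauge of Section 2.4, so $c=0$. ∎

### 3.3. Stability among real perturbations

Differentiating in the dilation parameter gives one more property. Half of the second variation of $E$ at $(w,h)=(w_b,h_b)$, in a real direction $(\xi,\eta)$, is
$$
Q=\int_0^\infty\Big(\xi'^2+\Big(\frac{3w^2-1}{r^2}+h^2\Big)\xi^2+2r^2\eta'^2+\big((1-w)^2+2br^2(3h^2-1)\big)\eta^2-4h(1-w)\xi\eta\Big)dr .
$$

**Corollary 9.** *We have $Q>0$ for all real $\xi,\eta\in C_c^\infty((0,\infty))$ which are not both zero.*

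*Proof.* Let $p=rw'\ge0$ and $n=rh'\ge0$. Denote by $V_1$ and $V_2$ the coefficients of $\xi^2$ and $\eta^2$ in $Q$. Take two equal profiles in (12) and (13), and differentiate at $t=1$:
$$
-p''+V_1p=2h(1-w)n+2h^2(1-w),\qquad -2(r^2n')'+V_2n=2h(1-w)p+4br^2(h-h^3).
$$
The right-hand sides are positive, so $p,n>0$. Integration by parts gives
$$
Q=\int_0^\infty\Big(p^2\big((\xi/p)'\big)^2+2r^2n^2\big((\eta/n)'\big)^2+2h(1-w)pn\Big(\frac\xi p-\frac\eta n\Big)^2+\frac{2h^2(1-w)}p\xi^2+\frac{4br^2(h-h^3)}n\eta^2\Big)dr,
$$
which is positive. ∎

## 4. Absence of bisphalerons for a light Higgs boson

By Lemma 6, it remains to exclude the case $c,\kappa>0$. We do so by comparing two estimates at the radius
$$
R=\frac1{2\sqrt b}.
$$
One is propagated from the origin and the other from infinity.

### 4.1. A pointwise inequality

Consider a solution which is not a vacuum. By Lemma 5, $\psi=\sqrt q$ is positive on $(0,\infty)$, and $(\chi,\psi)$ is a curve in the upper unit hemisphere of $\mathbb C\times\mathbb R$. Denote its speed by $N$, so that $N^2=|\chi'|^2+\psi'^2$. Set
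$$
G=N^2+U-\frac q{r^2},\qquad D=(\rho^2)'-\chi\cdot(\phi^2)' .
$$
Since $\psi\psi''=\frac12q''-\psi'^2$ and $f^2+q=1$, equation (9) can be rewritten as
$$
-\psi''+P\psi=\frac G\psi . \tag{14}
$$

**Lemma 10.** *If $rD\ge-\frac23U$ on $(0,r_0)$, then $G\ge0$ on $(0,r_0)$.*

*Proof.* From (1), (14) and $\chi\cdot\chi'+\psi\psi'=0$, we obtain
$$
(N^2)'=-2\chi'\cdot\phi^2-2G\frac{\psi'}\psi,\qquad U'=-\chi'\cdot\phi^2+D,\qquad \Big(-\frac q{r^2}\Big)'=\frac{2\chi\cdot\chi'}{r^2}+\frac{2q}{r^3}.
$$
Adding these identities gives
$$
(qG)'=\frac q{r^3}\big(2q-r\chi'\cdot V+r^3D\big),\qquad V=3r^2\phi^2-2\chi . \tag{15}
$$
The function $qG=q(|\chi'|^2+U)+\frac14q'^2-q^2/r^2$ tends to $0$ at the origin. It is therefore enough to show that the bracket in (15) is nonnegative at every point where $G\le0$.

At such a point $r^2U\le q$. So there is $\sigma\in[0,1]$ with
$$
r^2U=(1-\sigma^2)q,\qquad rN\le\sigma\psi .
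$$
The velocity $(\chi',\psi')$ is orthogonal to the unit vector $(\chi,\psi)$. Hence
$$
|\chi'\cdot V|^2\le N^2\big(|V|^2-(\chi\cdot V)^2\big). \tag{16}
$$
Write $\phi^2=\rho^2e$ with $|e|=1$, and set
$$
\gamma=\chi\cdot e\in(-1,1),\qquad \tau=\frac q{1-\gamma^2}\in(0,1],\qquad \mu=(1+\gamma)(1-\sigma^2).
$$
Since $U=\rho^2(1-\gamma)$, we have $r^2\rho^2=\tau\mu$, so $V=3\tau\mu e-2\chi$. Using $f^2=1-\tau(1-\gamma^2)$, we find
$$
|V|^2-(\chi\cdot V)^2=9\tau^2\mu^2(1-\gamma^2)-12\tau\mu\gamma q+4f^2q=q\big(\tau(3\mu-2\gamma)^2+4(1-\tau)\big).
$$
For fixed $\sigma$, the quantity $3\mu-2\gamma$ is affine in $\gamma$. It equals $2$ at $\gamma=-1$, and $4-6\sigma^2\ge-2$ at $\gamma=1$. So (16) yields
$$
r|\chi'\cdot V|\le q\,\max\{2\sigma,\ 4\sigma-6\sigma^3\}.
$$
Now $2-2\sigma\ge1-\sigma^2$, and $4\sigma-6\sigma^3\le\frac{8\sqrt2}9<\frac43$. In both cases
$$
2q-r\chi'\cdot V\ge\tfrac23(1-\sigma^2)q=\tfrac23r^2U\ge-r^3D,
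$$
as required. ∎

### 4.2. Propagation of signs from the origin

**Lemma 11.** *Let $b>0$, and consider a solution with $c,\kappa>0$. Then, on $(0,R]$,*
$$
h>0,\qquad k>0,\qquad y>0,\qquad \frac{y'}y>\frac{\psi'}\psi .
$$

*Proof.* By Lemma 6, the functions $h,k,y$ are positive on some interval $(0,r_0)$ with $r_0\le R$. We show that all four inequalities then hold on $(0,r_0]$. The lemma follows by taking $r_0$ maximal.

The function $g=\sin(\sqrt b\,r)/r$ is positive on $[0,R]$ and solves $(r^2g')'=-br^2g$. By (11), $(r^2h')'\ge-br^2h$ on $(0,r_0)$. So $r^2(h'g-hg')$ is nondecreasing, and it vanishes at $0$. Thus $h/g$ is nondecreasing, and in particular $h(r_0)>0$. With $s=\sqrt b\,r\le\frac12$, we also get
$$
\frac{rh'}h\ge s\cot s-1\ge-\frac{s^2}2>-\frac13 .
$$
The same argument applies to $k$.

In components,
$$
U=(1-w)h^2+(1+w)k^2+2yhk,\qquad D=(1-w)(h^2)'+(1+w)(k^2)'+2y(hk)' .
$$
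The coefficients $1\pm w$ and $y$ are nonnegative, so $rD\ge-\frac23U$. By Lemma 10, $G\ge0$ on $(0,r_0)$. Equations (10) and (14) now give
$$
(y'\psi-y\psi')'=2hk\psi+\frac{yG}\psi>0 .
$$
The Wronskian $y'\psi-y\psi'$ tends to $0$ at the origin, where $\psi'$ is bounded by Lemma 5. Hence it is positive on $(0,r_0]$. Thus $y/\psi$ is increasing and $y(r_0)>0$. ∎

### 4.3. The far field

**Lemma 12.** *As $b\to0$, uniformly over all solutions,*
$$
\sup_{r\ge R}\big(1-\rho+|\chi-\phi^2|+|\chi'|\big)\longrightarrow0 .
$$

*Proof.* Let $(\chi_n,\phi_n)$ be solutions with $b_n\to0$. We pass to subsequences freely. By (5) and $\rho_n\le1$, the first two $s$-derivatives of $\phi_n$ are uniformly bounded on $\{s\ge\delta\}$, for each $\delta>0$.

*Step 1: the gauge field follows the Higgs field.* Suppose that $\sqrt{b_n}\,r_n\ge\delta$ and $\phi_n(r_n)\to z\ne0$. We claim that
$$
\chi_n(r_n)\to z^2/|z|^2,\qquad \chi_n'(r_n)\to0 .
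$$
Indeed $r_n\to\infty$, and $|\phi_n'|\le C\sqrt{b_n}$ on $[r_n/2,\infty)$. By (1), the translates $\chi_n(r_n+\cdot)$ converge in $C^1_{\rm loc}(\mathbb R)$ to a bounded solution of $X''=|z|^2X-z^2$. The only such solution is the constant $z^2/|z|^2$.

In view of this claim, it suffices to prove that $\rho_n\to1$ uniformly on $\{s\ge\frac12\}$. In the next two steps all functions are written in the variable $s$.

*Step 2: bounded values of $s$.* We have $\phi_n\to\phi_*$ in $C^1_{\rm loc}((0,\infty))$. Moreover $M_n\phi_n\to0$ pointwise. Where $\phi_*\ne0$ this follows from Step 1, and where $\phi_*=0$ it follows from $|M_n\phi_n|\le2\rho_n$.

Integrating (5) from $0$ and using dominated convergence, we get
$$
s^2(\phi_*)_s=-\int_0^st^2(1-|\phi_*|^2)\phi_*\,dt .
$$
The corresponding function $\mathcal E_*$ thus satisfies $\mathcal E_*(0^+)\le0$ and $(\mathcal E_*)_s=-4|(\phi_*)_s|^2/s$. By (7), $\mathcal E_*\ge-s^{-2}$. Hence $\mathcal E_*\equiv0$, and $\phi_*$ is a constant of modulus $1$. So $\rho_n\to1$ and $\mathcal E_n\to0$ locally uniformly on $(0,\infty)$.

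*Step 3: large values of $s$.* Suppose that $\rho_n(s_n)\le1-\delta$ with $s_n\to\infty$. By (7),
$$
|(\phi_n)_s|^2\ge\tfrac12(1-\rho_n^2)^2-s^{-2}. \tag{17}
$$
Since $\rho_n$ is uniformly Lipschitz, the integral of $|(\phi_n)_s|^2$ over $[s_n,s_n+1]$ is bounded below by a positive constant. Using (7) again, we find $\delta_1>0$ such that, for large $n$,
$$
|(\phi_n)_s|^2\ge\mathcal E_n\ge\frac{\delta_1}{s_n}\qquad\text{on } I_n=[s_n/2,s_n].
$$

By (1), $j'=\operatorname{Im}(\chi\bar\phi^2)$, so $|j|\le r$. Then (3) gives $|\operatorname{Im}(\bar\phi\phi_s)|\le1/s$. At every point of $I_n$ where $\rho_n\ge\frac12$, we therefore have, for large $n$,
$$
(\rho_n)_s^2\ge\frac{\delta_1}{s_n}-\frac{16}{s_n^2}\ge\frac{\delta_1}{2s_n}. \tag{18}
$$

Suppose that $\rho_n\ge\frac12$ at some point of $J_n=[\frac35s_n,\frac9{10}s_n]$. Move from this point a distance $s_n/10$, in the direction in which $\rho_n$ increases. By (18), $\rho_n$ keeps increasing and gains an amount of order $\sqrt{s_n}$. This contradicts $\rho_n\le1$.

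So $\rho_n<\frac12$ on $J_n$. Then (17) and (7) give
$$
\liminf_{n\to\infty}\mathcal E_n(3)\ge\frac9{16}\log\frac32-\frac19>0,
$$
which contradicts Step 2. ∎

### 4.4. The contradiction

*Proof of statement 3 of Theorem 1.* Suppose that solutions with $c,\kappa>0$ exist for a sequence $b\to0$. Below, $o(1)$ refers to this limit.

*Step 1: the estimate coming from the origin.* All quantities in this step are evaluated at $r=R$. By Lemma 11, $y>0$ and $hk>0$. By Lemma 12,
$$
y+2hk=|\operatorname{Im}(\chi-\phi^2)|=o(1),\qquad f=1+o(1).
$$
So there is a sign $\varepsilon=\pm1$ such that $w=\varepsilon+o(1)$ and $h^2-k^2=\varepsilon+o(1)$. Since $j'=\operatorname{Im}(\chi\bar\phi^2)=-y(h^2-k^2)-2whk$, we obtain
$$
-\varepsilon j'=(1+o(1))(y+2hk)\ge(1+o(1))\,y>0 . \tag{19}
$$
Lemma 11 and (8) give $y'\ge-\frac34y$. Moreover $w'=o(1)$ and $0<\varepsilon w\le1$. Since $j=yw'-wy'$, it follows that
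$$
\varepsilon j\le\big(\tfrac34+o(1)\big)\,y . \tag{20}
$$

*Step 2: the estimate coming from infinity.* By Lemma 12, on $[R,\infty)$ we can write $\chi\bar\phi^2=f\rho^2e^{i\theta}$ with $\theta=o(1)$ uniformly. Set $S=\sin\theta$. Equations (1) and (3) give
$$
j'=AS,\qquad S'=Bj,\qquad A=f\rho^2,\qquad B=\cos\theta\,\Big(\frac1{f^2}+\frac2{r^2\rho^2}\Big).
$$
Both $A$ and $B$ are $1+o(1)$, uniformly on $[R,\infty)$. The pair $(j,S)$ is nontrivial by (19), and it tends to $0$ at infinity by Lemma 2. Since $(jS)'=AS^2+Bj^2>0$, we have $jS<0$ on $[R,\infty)$.

Let $X=|j|-\frac9{10}|S|$. Wherever $X\le0$,
$$
X'=-A|S|+\tfrac9{10}B|j|\le\big(-A+\tfrac{81}{100}B\big)|S|<0 .
$$
As $X$ tends to $0$ at infinity, it must be positive on $[R,\infty)$.

At $r=R$, the numbers $j$ and $j'$ thus have opposite signs, and $|j|\ge(\frac9{10}+o(1))|j'|$. With (19), this gives
$$
\varepsilon j\ge\big(\tfrac9{10}+o(1)\big)\,y .
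$$
Since $y(R)>0$, this contradicts (20).

Hence $c\kappa=0$ for every solution when $b$ is small, and statement 2 completes the proof. ∎
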